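\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Lin}{{\rm L}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sp}{{\rm Sp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Wall's conjecture for almost simple groups}
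\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1961, Wall conjectured that every finite group has fewer maximal subgroups than elements. This is now known to be false in general, but it has remained open for almost simple groups, where it has been used as a hypothesis in the study of extremely primitive groups. We prove the conjecture for every almost simple group $G$ whose socle is not $E_7(q)$ or $E_8(q)$. In fact, $G$ has at most $7|G|/20$ maximal subgroups, with equality only for $G = \Alt_5$. We then determine why the conjecture fails in general: if a counterexample has no composition factor $E_7(q)$ or $E_8(q)$, then it has a primitive affine quotient $V{:}H$ with $H \ne 1$ and $|H^1(H,V)| \geqs |H|$. Conversely, every such affine group is a counterexample.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and write $\M(G)$ for the set of its maximal subgroups. We say that $G$ satisfies \emph{Wall's conjecture} if $|\M(G)|<|G|$. For example, an elementary abelian group of order $2^d$ has $2^d-1$ maximal subgroups, and $\Alt_5$ has $21$. Wall \cite{Wall} proved the inequality for soluble groups in 1961 and conjectured that it always holds. Counterexamples were found in 2012, using irreducible modules with large first cohomology (see \cite[Section 5]{Lub}).

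These counterexamples have abelian normal subgroups, and the conjecture has remained open for almost simple groups. This case is of particular interest in permutation group theory. For instance, Mann, Praeger and Seress \cite{MPS} assumed it in order to reduce the classification of the extremely primitive affine groups to a list of candidates, which were then eliminated by Burness and Thomas \cite{BTh}. Burness and Lee \cite{BL} later completed that classification by an argument that avoids the conjecture.

The strongest earlier results are asymptotic. Liebeck and Shalev \cite{LSh} proved the conjecture for sufficiently large symmetric groups. Liebeck, Pyber and Shalev \cite{LPS} showed that $|\M(G)| \leqs Cr^{-2/3}|G|$ if $G$ is almost simple of Lie type and rank $r$, and that $|\M(G)| \leqs 2C|G|^{3/2}$ for every finite group $G$. Here $C$ is an unspecified absolute constant, so the conjecture follows for groups of sufficiently large rank. Our main result has no condition on the rank or the order, and the bound is best possible.

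\begin{theorem}\label{t:main}
Let $G$ be a finite almost simple group with socle $T \ne E_7(q), E_8(q)$. Then
\[
|\M(G)| \leqs \frac{7}{20}|G|,
\]
with equality if and only if $G = \Alt_5$. In particular, $G$ satisfies Wall's conjecture.
\end{theorem}

We do not settle the two excluded families. For these groups the numbers of conjugacy classes of certain small almost simple maximal subgroups are unknown, and the available bound \cite{LMS} is not explicit. See Remark \ref{r:e7} for a partial result.

Next we turn to arbitrary finite groups. Let $G = V{:}H$ be a primitive affine group with $H \ne 1$. Then $V$ has $|V||H^1(H,V)|$ complements, all of which are maximal, so $G$ is a counterexample to Wall's conjecture whenever $|H^1(H,V)| \geqs |H|$. This special case of the conjecture is singled out in \cite[Section 12]{GKKL}. Our second result shows that, apart from the two excluded families, it is the only obstruction.

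\begin{theorem}\label{t:general}
Let $G$ be a finite group with $|\M(G)| \geqs |G|$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G$ has a primitive affine quotient $V{:}H$ with $H \ne 1$ and $|H^1(H,V)| \geqs |H|$.
\item[{\rm (ii)}] $G$ has a composition factor $T = E_7(q)$ or $E_8(q)$, and Wall's conjecture fails for some almost simple group with socle $T$.
\end{itemize}
\end{theorem}

This gives an exact criterion in terms of composition factors. The case $\mathcal{X} = \emptyset$ is Wall's original theorem.

\begin{corol}\label{c:criterion}
Let $\mathcal{X}$ be a set of nonabelian finite simple groups that contains no group $E_7(q)$ or $E_8(q)$. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] Wall's conjecture holds for every finite group whose nonabelian composition factors lie in $\mathcal{X}$.
\item[{\rm (ii)}] $|H^1(S,W)|<|S|$ for every $S \in \mathcal{X}$, every prime $p$ and every irreducible $\F_pS$-module $W$.
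\end{itemize}
\end{corol}

The main difficulty in Theorem \ref{t:main} is that the almost simple maximal subgroups of the alternating and classical groups are not classified. As in \cite{LSh,LPS}, we count them by the isomorphism type of their socle $S$, using the permutation and linear representations of $S$. The new point is that both counts are controlled by a single convergent series, indexed by the simple groups, which can be estimated explicitly (Proposition \ref{p:series}). The proof uses the Classification of Finite Simple Groups, together with published tables of maximal subgroups and characters. We state the facts that are read off from these tables where they are needed. The proof of Theorem \ref{t:general} rests on the analysis of maximal subgroups by Aschbacher and Scott \cite{AS}, which is also used in \cite{LPS}.

\section{Preliminaries}\label{s:prel}

We use the notation of \cite{KL} for simple groups and we write $k(X)$ for the number of conjugacy classes of a finite group $X$. Throughout, simple groups are nonabelian unless stated otherwise.

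Let $G$ be almost simple with socle $T$ and let $M$ be a core-free maximal subgroup of $G$. Then $M \cap T \ne 1$ (see \cite{AS}), so $M = N_G(M \cap T)$ and $M \cap T$ is self-normalizing in $T$. Let $\HH(T)$ be the set of all subgroups $M \cap T$ that arise in this way, as $G$ ranges over the almost simple groups with socle $T$. Let $m(T)$ be the number of $T$-classes in $\HH(T)$ and set
\[
\tau(T) = \frac{|\HH(T)|}{|T|} = \sum_{H} \frac{1}{|H|},
\]
where $H$ runs through representatives of these classes. The \emph{contribution} of a subset of $\HH(T)$ is its size divided by $|T|$.

\begin{lem}\label{l:tau}
If $\tau(T) \leqs 0.34$, or if $G \ne T$ and $\tau(T) \leqs 0.6$, then $|\M(G)|<\frac{7}{20}|G|$.
\end{lem}

\begin{proof}
There are at most $\tau(T)|T|$ core-free maximal subgroups of $G$, which settles the case $G=T$. The group $G/T$ is soluble, so it has fewer than $|G:T|$ maximal subgroups by \cite{Wall}. Hence $|\M(G)|/|G|<\tau(T)/2+1/60$ if $G \ne T$.
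\end{proof}

We divide the simple groups that are not isomorphic to a group $\Lin_2(r)$ into two sets. Let $\A$ be the set of those of order less than $10^6$, and let $\B$ be the set of all the others. The $17$ groups in $\A$ are listed in Table \ref{tab:small} (see \cite{Atlas}), where we partition $\A$ as $\A_0 \cup \A_1 \cup \A_2 \cup \A_3$.

For a simple group $S$ with full covering group $\hat{S}$, we define
\[
\mu(S) = \frac{|\hat{S}|}{|\Aut(S)|} = \frac{|Z(\hat{S})|}{|\Out(S)|}, \qquad \delta(S) = \sqrt{\frac{k(\hat{S})}{|\hat{S}|}}.
\]
Since $k(\hat{S}) \leqs |Z(\hat{S})|k(S)$, we have
\begin{equation}\label{e:delta}
\delta(S)^2 \leqs k(S)/|S|.
\end{equation}

\begin{table}
\[
\begin{array}{llrccc} \hline
 & S & |S| & k(S) & |Z(\hat{S})| & |\Out(S)| \\ \hline
\A_0 & \Alt_7 & 2520 & 9 & 6 & 2 \\ \hline
\A_1 & \Lin_3(3) & 5616 & 12 & 1 & 2 \\
 & \U_3(3) & 6048 & 14 & 1 & 2 \\
 & {\rm M}_{11} & 7920 & 10 & 1 & 1 \\ \hline
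\A_2 & \Alt_8 & 20160 & 14 & 2 & 2 \\
 & \Lin_3(4) & 20160 & 10 & 48 & 12 \\
 & \U_4(2) & 25920 & 20 & 2 & 2 \\
 & {}^2B_2(8) & 29120 & 11 & 4 & 3 \\ \hline
\A_3 & \U_3(4) & 62400 & 22 & 1 & 4 \\
 & {\rm M}_{12} & 95040 & 15 & 2 & 2 \\
 & \U_3(5) & 126000 & 14 & 3 & 6 \\
 & {\rm J}_1 & 175560 & 15 & 1 & 1 \\
 & \Alt_9 & 181440 & 18 & 2 & 2 \\
 & \Lin_3(5) & 372000 & 30 & 1 & 2 \\
 & {\rm M}_{22} & 443520 & 12 & 12 & 2 \\
 & {\rm J}_2 & 604800 & 21 & 2 & 2 \\
 & \Sp_4(4) & 979200 & 27 & 1 & 4 \\ \hline
\end{array}
\]
\caption{The groups in $\A$}
\label{tab:small}
\end{table}

\begin{lem}\label{l:atlas}
If $T \in \A$, then $\tau(T)<1/6$ and $m(T) \leqs 20$. If $T$ is sporadic, then $\tau(T)<1/6$ and $m(T) \leqs 100$.
\end{lem}

\begin{proof}
This is read off from the lists of maximal subgroups, including novelties, in \cite{Atlas,DLP,Wil}. The largest value is $\tau({}^2B_2(8)) = \frac{1}{448}+\frac{1}{52}+\frac{1}{20}+\frac{1}{14}$.
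\end{proof}

The following estimate will be used for both the classical and the alternating groups.

\begin{prop}\label{p:series}
We have $\delta(S)<1/100$ for all $S \in \B$, and
\[
\sum_{S \in \B} \mu(S)\delta(S) < \frac{1}{10}.
\]
\end{prop}

\begin{proof}
We split $\B$ into five parts. In each part, the bounds we give for $\delta(S)$ are less than $1/100$.

(a) \emph{Sporadic groups, ${}^2F_4(2)'$ and groups with an exceptional multiplier.} The members of $\B$ of Lie type with an exceptional multiplier are
\[
\U_4(3),\ \Sp_6(2),\ G_2(3),\ G_2(4),\ \Omega_8^+(2),\ \Omega_7(3),\ \U_6(2),\ F_4(2),\ {}^2E_6(2).
\]
We apply \eqref{e:delta}, taking the class numbers from \cite{Atlas}. The terms for $\U_4(3)$, $\Sp_6(2)$, $G_2(3)$, ${\rm M}_{23}$ and ${\rm J}_3$ are at most $0.0112$, $0.0091$, $0.0035$, $0.0013$ and $0.001$, respectively. The remaining terms have sum less than $0.0033$, so the total is less than $0.03$.

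(b) \emph{The groups $\Alt_n$ with $n \geqs 10$.} Here $\mu(S)=1$ and $k(S) \leqs 2p(n)$, where $p(n)$ is the partition function. Since $p(10)=42$ and $p(n+1) \leqs 2p(n)$, we get $\delta(\Alt_n) \leqs 0.00681\,(2/11)^{(n-10)/2}$. The total is less than $0.012$.

In the remaining cases, $\hat{S}$ is the simply connected group of Lie type over $\F_q$. Thus $\mu(S) \leqs 1$, and $\mu(S) \leqs 1/2$ if $S$ is linear or unitary. Let $\ell$ be the rank of the ambient algebraic group and let $N$ be the number of its positive roots. Sums over $q$ will be bounded by the corresponding sums over all integers.

(c) \emph{The groups $\Lin_3(q)$ and $\U_3(q)$ with $q \geqs 7$, and ${\rm PSp}_4(q)$ and $G_2(q)$ with $q \geqs 5$.} The known class numbers (see \cite[Sections 3 and 4]{FG}) give $k(\hat{S}) \leqs q^2+5q+10 \leqs 2.4q^2$. Also $|\hat{S}| \geqs 0.95q^{2N+2}$, so $\delta(S) \leqs 1.6q^{-N}$. The total is at most
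\[
1.6\Big(\sum_{q \geqs 7}q^{-3} + \sum_{q \geqs 5}q^{-4}+\sum_{q \geqs 5}q^{-6}\Big) < 0.025.
\]

(d) \emph{Suzuki and Ree groups.} The class numbers of ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ are $q+3$, $q+8$ and $q^2+4q+17$, and we have $q \geqs 32$, $27$ and $8$, respectively. The total is less than $0.002$.

(e) \emph{The other groups, which have $\ell \geqs 3$.} Fulman and Guralnick \cite[Theorem 1.1]{FG} prove that $k(\hat{S}) \leqs 27.2q^{\ell}$. The order formulae give
\[
|\hat{S}| \geqs q^{2N+\ell}\cdot\frac{15}{16}\prod_{i \geqs 2}(1-2^{-i}) > 0.54q^{2N+\ell},
\]
so $\delta(S) \leqs 7.1q^{-N}$. We treat $\Lin_4(3)$ first, then the other groups with $N=6$, $9$, $10$ and $12$, and finally those with $N \geqs 15$, noting that each value of $N$ occurs for at most $8$ families. The total is at most
\[
7.1\Big(\frac{1}{2\cdot 3^6} + \sum_{q \geqs 4}q^{-6} + 2\sum_{q \geqs 3}q^{-9} + \sum_{q \geqs 2}q^{-10} + 3\sum_{q \geqs 2}q^{-12} + 8\sum_{N \geqs 15}\sum_{q \geqs 2}q^{-N}\Big) < 0.025.
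\]

The five totals have sum less than $0.094$.
\end{proof}

Suppose $T$ is of Lie type over $\F_q$, where $q=p^f$. A \emph{subfield subgroup} is a member of $\HH(T)$ that is the normalizer of a group of the same type as $T$ (possibly twisted) over $\F_{q_0}$, where $q$ is a prime power of $q_0$, in the sense that $q = q_0^s$ with $s$ prime. So there are at most $\omega(f)$ possibilities for $q_0$, where $\omega(f)$ is the number of prime divisors of $f$.

\section{Proof of Theorem \ref{t:main}: $T$ classical}\label{s:class}

We start with the two-dimensional linear groups.

\begin{prop}\label{p:l2}
Theorem \ref{t:main} holds if $T = \Lin_2(q)$. Moreover, if $q \geqs 7$, then $\HH(T)$ contains at most three classes of subgroups of any given order.
\end{prop}

\begin{proof}
The groups $\Alt_5$ and $\Sym_5$ have $21$ and $22$ maximal subgroups, respectively, so assume $q \geqs 7$ and set $d = (2,q-1)$. By Dickson's theorem (see \cite[Tables 8.1 and 8.2]{BHR}), each member of $\HH(T)$ lies in one of the following classes:
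\begin{itemize}
\item[(a)] one class of Borel subgroups of order $q(q-1)/d$, and one class of dihedral groups of each of the orders $2(q \pm 1)/d$;
\item[(b)] if $q=p$, one class of subgroups $\Alt_4$ or two classes of subgroups $\Sym_4$;
\item[(c)] if $q \in \{p,p^2\}$ and $p \ne 2,5$, at most two classes of subgroups $\Alt_5$;
\item[(d)] for each relevant $q_0 \ne 2$, one class of subfield subgroups $\Lin_2(q_0)$ or two classes of subfield subgroups ${\rm PGL}_2(q_0)$, which contribute $d/(q_0(q_0^2-1))$.
\end{itemize}
The final assertion follows by comparing orders. The classes in (b), (c) and (d) contribute at most $\frac{1}{12}+\frac{1}{30}$, so
\[
\tau(T) \leqs \frac{2}{q(q-1)}+\frac{1}{q-1}+\frac{1}{q+1}+\frac{7}{60}.
\]
This is less than $0.32$ for $q \geqs 11$, and less than $0.6$ for $q \geqs 7$. By Lemma \ref{l:tau}, it remains to consider $G = \Lin_2(7)$, $\Lin_2(8)$ and $\Lin_2(9)$. These groups have $22$, $73$ and $52$ maximal subgroups, respectively.
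\end{proof}

For the rest of this section, $T \in \B$ is a classical group over $\F_q$ whose natural module has dimension $n$. We take $n \geqs 3$ if $T$ is linear or unitary, $n \geqs 4$ if $T$ is symplectic, and $n \geqs 7$ if $T$ is orthogonal.

Recall Aschbacher's collections $\C_1, \ldots, \C_8$ and $\Sc$ of subgroups, as defined in \cite{BHR,KL}. A member of $\Sc$ is almost simple, and a cover of its socle acts absolutely irreducibly on the natural module. By the definition of $\Sc$, this module is self-dual only if $T$ is symplectic or orthogonal. Write
\[
\HH(T) = \HH_1 \cup \HH_2,
\]
where $\HH_2$ consists of the subgroups $N_T(S)$ with $S$ the socle of a member of $\Sc$, and $\HH_1$ is its complement. Thus $\HH_1$ consists of geometric subgroups, together with the known novelties for $\Sp_4(2^f)$ and ${\rm P}\Omega_8^+(q)$.

\begin{lem}\label{l:geom}
The contribution of $\HH_1$ is less than $0.07$ if $n \leqs 12$, and less than $1.1/n^2$ if $n \geqs 13$. The number of classes in $\HH_1$ is at most $150+24\omega(f)$ and $n^2+2n\omega(f)$, respectively.
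\end{lem}

\begin{proof}
First assume $n=3$, so $q \geqs 7$. The subgroups are listed in \cite[Tables 8.3 and 8.5]{BHR}. The reducible ones contribute less than $0.002$. The collections $\C_2$ and $\C_3$ each give one class, of order at least $72$ and $57$, respectively. The subgroups of type ${\rm SO}_3(q)$ contribute at most $3/336$. If $q$ is prime, then $\C_6$ contributes at most $1/72$, and otherwise $\C_6$ is empty and the subfield subgroups contribute less than $0.015$. The total is less than $0.06$.

Next assume $4 \leqs n \leqs 12$. We read off the following facts from the tables in \cite[Chapter 8]{BHR}, recalling that $|T|>10^6$.
\begin{itemize}
\item[(a)] Apart from subfield subgroups, $\HH_1$ has at most $150$ classes. Each has order at least $150$, at most $3$ of them have order less than $500$, and at most $10$ have order less than $5000$. The smallest subgroup is $31{:}5<\Lin_5(2)$.
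\item[(b)] Each $q_0$ gives at most $24$ classes of subfield subgroups. Together, the subfield subgroups contribute less than $0.005$, the largest term being $1/720$, from $\Sp_4(2)<\Sp_4(2^f)$.
\end{itemize}
So the total is less than $\frac{3}{150}+\frac{7}{500}+\frac{140}{5000}+0.005<0.07$.

Finally, assume $n \geqs 13$. The numbers of classes are given in \cite[Tables 3.5.A--F]{KL} and the orders in \cite[Chapter 4]{KL}. Apart from subfield subgroups, there are at most $n^2$ classes, and each has order at least $n^4$. The closest case for the orders is the $\C_3$-subgroup $2731{:}13<\U_{13}(2)$. Each $q_0$ gives at most $2n$ classes of subfield subgroups, each of order at least $q_0^{n^2/4}$, and together these contribute less than $0.1/n^2$.
\end{proof}

Now we turn to $\HH_2$. For a simple group $S$, let $\kappa(S)$ be the contribution of the members of $\HH_2$ with socle isomorphic to $S$. Each embedding of $S$ in $T$ as such a socle lifts uniquely to a representation of $\hat{S}$. Let $\rho(S)$ be the number of isomorphism classes of irreducible $n$-dimensional $\bar{\F}_p\hat{S}$-modules that arise in this way.

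Let $\bar{\Delta}$ be the projective similarity group of the natural module (so $\bar{\Delta} = {\rm PGL}_n(q)$ in the linear case) and set $e = |\bar{\Delta}:T|$. By \cite[Section 2.1]{KL}, we have $e \leqs n$. If $T$ is symplectic or orthogonal, then $e \leqs 8$, and $e \leqs 2$ if in addition $n \leqs 7$.

\begin{lem}\label{l:kappa}
We have
\[
\kappa(S) \leqs \frac{e\rho(S)}{|\Aut(S)|} \leqs \min\Big\{ n\mu(S)\delta(S)^2,\; \frac{\mu(S)}{n},\; \mu(S)\delta(S)\Big\}.
\]
\end{lem}

\begin{proof}
A form preserved by an absolutely irreducible group is unique up to scalars, so two embeddings that afford isomorphic modules are $\bar{\Delta}$-conjugate (see \cite[Section 2.10]{KL}). Hence there are at most $\rho(S)|\bar{\Delta}|$ embeddings. Each image is obtained $|\Aut(S)|$ times, which gives the first inequality.

For the second, we use $e \leqs n$ and the bounds $\rho(S) \leqs k(\hat{S})$ and $\rho(S)n^2 \leqs |\hat{S}|$, which hold in every characteristic. These give the first two terms of the minimum, and the third is their geometric mean.
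\end{proof}

The ordinary and modular character tables \cite{Atlas,JLPW} show that every irreducible module for $6.\Alt_7$ has dimension at most $36$, and that in each characteristic there are at most $8$ of any given dimension. Combining this with Lemma \ref{l:kappa}, \eqref{e:delta}, Table \ref{tab:small} and Proposition \ref{p:series}, we obtain the bounds in Table \ref{tab:kappa}. In particular,
\begin{equation}\label{e:slope}
\sum_{S \in \A \cup \B}\kappa(S) \leqs 0.01078n.
\end{equation}

\begin{table}
\[
\begin{array}{lll} \hline
\mathcal{Y} & \mbox{First bound} & \mbox{Second bound} \\ \hline
\A_0 & 0.00159n & 0 \mbox{ if $n>36$} \\
\A_1 & 0.00349n & 2/n \\
\A_2 & 0.00396n & 7.34/n \\
\A_3 & 0.00074n & 11.5/n \\
\B & 0.001n & 0.1 \\ \hline
\end{array}
\]
\caption{Two upper bounds on $\sum_{S \in \mathcal{Y}}\kappa(S)$}
\label{tab:kappa}
\end{table}

The groups $\Lin_2(r)$ have to be treated separately.

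\begin{lem}\label{l:l2kappa}
Let $\lambda$ be the sum of $\kappa(S)$ over the simple groups $S \cong \Lin_2(r)$. Then
\[
\lambda \leqs \left\{\begin{array}{ll}
0.17 & \mbox{if $n \leqs 8$} \\
0.135 & \mbox{if $9 \leqs n \leqs 12$} \\
12/n^2+1/30 & \mbox{if $13 \leqs n \leqs 15$} \\
12/n^2 & \mbox{if $n \geqs 16$.}
\end{array}\right.
\]
\end{lem}

\begin{proof}
We repeatedly use the first inequality in Lemma \ref{l:kappa}, and the fact that a self-dual module arises only when $T$ is symplectic or orthogonal.

For the three smallest cases we use \cite{Atlas,JLPW}.
\begin{itemize}
\item If $S = \Alt_5$, then $n \leqs 6$, $\rho(S) \leqs 2$ and all modules are self-dual. So $\kappa(S) \leqs 1/30$.
\item If $S = \Lin_2(7)$, then $n \leqs 8$. We have $\rho(S) \leqs 3$ if $n=6$ and $\rho(S) \leqs 2$ otherwise, and the modules of dimension at least $5$ are self-dual. So $\kappa(S) \leqs 1/42$ if $n \leqs 6$, and $\kappa(S) \leqs 1/21$ if $n=7,8$.
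\item If $S = \Alt_6$, then $n \leqs 15$ and $n\rho(S) \leqs 48$, with $n\rho(S) \leqs 36$ if $n \leqs 8$. So $\kappa(S) \leqs 1/30$, with $\kappa(S) \leqs 1/40$ if $n \leqs 8$.
\end{itemize}
Together, these three groups contribute at most $1/12$ if $n \leqs 8$, at most $1/30$ if $9 \leqs n \leqs 15$, and nothing if $n \geqs 16$.

Now let $S = \Lin_2(r)$, where $r \geqs 8$ is the $a$-th power of a prime and $r \ne 9$. Then $\hat{S} = {\rm SL}_2(r)$ and $|\Aut(S)| = ar(r^2-1)$.

Suppose $p$ does not divide $r$. Every irreducible Brauer character of $\hat{S}$ lifts to an ordinary character (see \cite{Bon}), so $n \in \{r \pm 1, r, (r \pm 1)/2\}$. In these three cases we have $\rho(S) \leqs r/2$, $1$ and $2$, respectively, and in the first two the modules are self-dual. Therefore,
\[
\kappa(S) \leqs \left\{\begin{array}{ll}
4/(a(r^2-1)) & \mbox{if $r = n \pm 1$} \\
1/(r^2-1) & \mbox{if $r=n$} \\
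1/(r(r-1)) & \mbox{if $r = 2n \pm 1$.}
\end{array}\right.
\]

Suppose $r = p^a$. The irreducible modules are self-dual, and they are parametrized by the tuples in $\{1, \ldots, p\}^a$, the dimension being the product of the entries. Hence $r \geqs n$ and $\rho(S) \leqs r/p$. Since $pa \geqs 6$, we get $\kappa(S) \leqs 4/(3(r^2-1))$. Summing over the powers of $p$, these groups contribute at most $2/(n_0^2-1)$, where $n_0 = \max\{n,8\}$.

Adding up, we find that
\begin{align*}
\lambda & \leqs \tfrac{1}{12}+\tfrac{4}{189}+\tfrac{1}{63}+\tfrac{1}{110}+\tfrac{1}{156}+\tfrac{2}{63}<0.17 && \mbox{if $n \leqs 8$,} \\
\lambda & \leqs \tfrac{1}{30}+\tfrac{1}{30}+\tfrac{1}{42}+\tfrac{1}{120}+\tfrac{1}{272}+\tfrac{1}{342}+\tfrac{2}{80}<0.135 && \mbox{if $9 \leqs n \leqs 12$.}
\end{align*}
If $n \geqs 13$, then the groups other than $\Alt_6$ contribute at most
\[
\frac{8}{n^2-4}+\frac{3}{n^2-1}+\frac{1}{(2n-1)(2n-2)}+\frac{1}{2n(2n+1)}<\frac{12}{n^2}. \qedhere
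\]
\end{proof}

\begin{prop}\label{p:classical}
If $T \in \B$ is classical, then $\tau(T)<0.34$.
\end{prop}

\begin{proof}
If $n \leqs 12$, then Lemmas \ref{l:geom} and \ref{l:l2kappa} and \eqref{e:slope} give
\[
\tau(T) \leqs \max\{0.07+0.17+8 \cdot 0.01078,\; 0.07+0.135+12 \cdot 0.01078\}<0.34.
\]
For $n \geqs 13$, we combine the same two lemmas with Table \ref{tab:kappa} to get
\[
\tau(T) \leqs \frac{13.1}{n^2} + \left\{\begin{array}{ll}
0.01078n+1/30 & \mbox{if $13 \leqs n \leqs 24$} \\
0.00729n+2/n & \mbox{if $25 \leqs n \leqs 36$} \\
0.00174n+9.34/n & \mbox{if $37 \leqs n \leqs 100$} \\
0.1+20.84/n & \mbox{if $n \geqs 101$.}
\end{array}\right.
\]
The first three bounds are convex in $n$ and the last is decreasing. At each endpoint the value is less than $0.33$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: $T$ exceptional}\label{s:excep}

\begin{prop}\label{p:excep}
Let $T \in \B$ be an exceptional group of Lie type other than $E_7(q)$ and $E_8(q)$. Then $\tau(T)<0.3$ and $m(T) \leqs 100+6\omega(f)$.
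\end{prop}

\begin{proof}
The set $\HH(T)$ is known. We refer to \cite[Chapter 8]{BHR} for ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$ and ${}^3D_4(q)$, to \cite{Mal} for ${}^2F_4(q)'$ (with the correction in \cite{Cr}), and to \cite{Cr} for $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$. We read off the following facts.
\begin{itemize}
\item[(a)] Apart from subfield subgroups, there are at most $100$ classes. Each has order at least $50$, and at most $4$ of them have order less than $500$. The smallest subgroup is $13{:}4<{}^3D_4(2)$.
\item[(b)] Each $q_0$ gives at most $6$ classes of subfield subgroups. Together, the subfield subgroups contribute less than $0.01$, the largest term being $1/1512$, from ${}^2G_2(3)<{}^2G_2(3^f)$.
\end{itemize}
Hence $\tau(T)<\frac{4}{50}+\frac{100}{500}+0.01<0.3$.
\end{proof}

\begin{rem}\label{r:e7}
Let $T = E_7(q)$. By Craven's preprint \cite[Theorem 1.1]{Cr7}, each member of $\HH(T)$ is either in an explicit list, or is the normalizer of a subgroup $\Lin_2(r)$ with $r \in \{7,8,9\}$. Apart from subfield subgroups, the list gives at most $100$ classes, each of order greater than $1000$, so it contributes less than $0.11$. No subgroup of the second kind is known, and there is none if $p=3$ or $q \in \{2,4\}$. So the conclusion of Theorem \ref{t:main} also holds for these values of $q$. For the other values, Wall's conjecture holds unless there are more than $140$ classes of the second kind.
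\end{rem}

\section{Proof of Theorem \ref{t:main}: $T$ alternating}\label{s:alt}

Let $T = \Alt_n$ with $n \geqs 10$. By the O'Nan--Scott theorem (see \cite{LPS87}), each member of $\HH(T)$ has one of the following forms:
\begin{itemize}
\item[(I)] $X \cap T$, where $X$ is $\Sym_a \times \Sym_{n-a}$ with $a<n/2$, or $\Sym_a \wr \Sym_b$ with $n=ab$, or ${\rm AGL}_d(p)$ with $n=p^d$, or $\Sym_a \wr \Sym_b$ with $n=a^b$ and $a \geqs 5$, or $L^b.(\Out(L) \times \Sym_b)$ with $L$ simple and $n = |L|^{b-1}$. The parameters determine $X$ up to conjugacy in $\Sym_n$.
\item[(II)] $N_T(S)$, where $S$ is the socle of a primitive almost simple group of degree $n$.
\end{itemize}
We will use the fact that there are at most two simple groups of any given order \cite{KLST}.

To count the subgroups in (II), we need a bound on $m(S)$ for every $S \in \B$, including $E_7(q)$ and $E_8(q)$.

\begin{lem}\label{l:classes}
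If $S \in \B$, then $m(S) \leqs \frac{9}{8}\sqrt{k(S)|S|}$.
\end{lem}

\begin{proof}
First consider the subgroups $M \cap S \in \HH(S)$ for which $M$ is almost simple. If $L$ is the socle of $M$, then $L \leqs S$, $C_S(L)=1$ and $M \cap S = N_S(L)$. Every simple group is generated by an involution and one further element \cite{King}, say $L = \langle t,x \rangle$. The orbit of $(t,x)$ under conjugation by $S$ has length $|S|$, and non-conjugate subgroups $L$ give different orbits. So the number of these classes is at most the number of involutions in $S$. By the Frobenius--Schur formula and the Cauchy--Schwarz inequality, this is at most
\[
\sum_{\chi \in {\rm Irr}(S)}\chi(1) \leqs \sqrt{k(S)|S|}.
\]

Let $g$ be the number of remaining classes. Since $k(S) \geqs 4$, it suffices to show that $g \leqs \frac{1}{4}\sqrt{|S|}$. Note that the right-hand side exceeds $250$, and that it exceeds $q^2/4$ if $S$ is of Lie type over $\F_q$.

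If $S$ is sporadic, classical, or exceptional and not of type $E_7$ or $E_8$, then the bound follows from Lemma \ref{l:atlas}, Lemma \ref{l:geom} or Proposition \ref{p:excep}, respectively. If $S = \Alt_n$, then (I) gives $g \leqs 4n$, which is sufficient. Finally, if $S = E_7(q)$ or $E_8(q)$, then the maximal subgroups that are not almost simple are known up to conjugacy (see \cite[Theorem 8]{LSei}). They give $g \leqs 1000+6\omega(f)$, whereas $|S|>q^{130}$.
\end{proof}

\begin{prop}\label{p:alt}
If $T = \Alt_n$ with $n \geqs 10$, then $\tau(T)<0.34$.
\end{prop}

\begin{proof}
Each $\Sym_n$-class of groups $X$ in (I) contributes at most $2/|X|$. So the intransitive subgroups contribute at most $2^n/n!<0.001$. We claim that the transitive subgroups in (I) contribute less than $0.02$.

If $n$ is prime, then only ${\rm AGL}_1(n)$ arises, and it contributes at most $2/110$. Now assume $n$ is composite. There are at most $n/2$ classes of imprimitive groups $X$, each of order $(a!)^b\,b! \geqs 2^{n-1}$. These contribute at most $n/2^{n-1}<0.02$, which proves the claim for $n \leqs 15$, as no other case arises. For $n \geqs 16$, the imprimitive groups contribute less than $0.001$ and the affine groups at most $2/n^2<0.008$. The product type groups have $n \geqs 25$ and $|X| \geqs n^2b!$, so they contribute less than $0.003$. The diagonal type groups have $n \geqs 60$ and $|X| \geqs 60n\,b!$, so they contribute less than $0.001$. This proves the claim.

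Now consider (II). A point stabilizer in $S$ is a member of $\HH(S)$ of index $n$. Let $c(S)$ be the number of $S$-classes of such subgroups. Each class gives at most $n!$ embeddings $S \to \Sym_n$, and each image is obtained $|\Aut(S)|$ times. So the subgroups in (II) contribute at most
\[
\sum_{S} \frac{2c(S)}{|\Aut(S)|}.
\]

Since $n \geqs 10$, we have $c(S) \leqs 1$ for $S = \Alt_5$ and $\Lin_2(7)$. For the other groups $\Lin_2(r)$, Proposition \ref{p:l2} gives $c(S) \leqs 3$. So the terms with $S \cong \Lin_2(r)$ have sum at most
\[
\frac{2}{120}+\frac{2}{336}+6\Big(\frac{1}{1512}+\frac{1}{1440}+\frac{1}{1320}+\sum_{r \geqs 13}\frac{1}{r(r^2-1)}\Big)<0.055.
\]
By Lemma \ref{l:atlas} and Table \ref{tab:small}, the terms with $S \in \A$ have sum at most
\[
40\sum_{S \in \A}|\Aut(S)|^{-1}<0.024.
\]
Finally, if $S \in \B$, then Lemma \ref{l:classes} gives
\[
\frac{2c(S)}{|\Aut(S)|} \leqs \frac{9}{4}\cdot\frac{\sqrt{k(\hat{S})|\hat{S}|}}{|\Aut(S)|} = \frac{9}{4}\mu(S)\delta(S),
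\]
and by Proposition \ref{p:series} these terms have sum less than $0.225$. We conclude that
\[
\tau(T)<0.021+0.055+0.024+0.225 = 0.325. \qedhere
\]
\end{proof}

Theorem \ref{t:main} now follows from Lemmas \ref{l:tau} and \ref{l:atlas} and Propositions \ref{p:l2}, \ref{p:classical}, \ref{p:excep} and \ref{p:alt}.

\section{Proof of Theorem \ref{t:general}}\label{s:general}

Let $N$ be a minimal normal subgroup of a finite group $G$, and let $s(G,N)$ be the number of maximal subgroups of $G$ that do not contain $N$. We consider the abelian and nonabelian cases in turn.

\begin{prop}\label{p:abelian}
Suppose $N$ is abelian and $s(G,N)>|G|-|G:N|$. Set $H = G/C_G(N)$. Then $H \ne 1$, $|H^1(H,N)| \geqs |H|$ and $N{:}H$ is a quotient of $G$.
\end{prop}

\begin{proof}
Set $C = C_G(N)$. The maximal subgroups in question are the complements to $N$, so $G$ splits over $N$ and $s(G,N) = |Z^1(G/N,N)|$. If $M$ is a complement, then $C_M(N)$ is normal in $G$ and $G/C_M(N) \cong N{:}H$.

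Restricting cocycles to $C/N$ gives an exact sequence
\[
0 \to Z^1(H,N) \to Z^1(G/N,N) \to {\rm Hom}_G(C/N,N).
\]
The quotient of $C/N$ by the common kernel of the maps in the last term is isomorphic to $N^t$ for some $t \geqs 0$. So this term has order $|{\rm End}_G(N)|^t \leqs |N|^t \leqs |C:N|$.

If $H=1$, then $s(G,N) \leqs |G:N|$, contrary to the hypothesis. Thus $H \ne 1$ and $|Z^1(H,N)| = |N|h$, where $h = |H^1(H,N)|$. It follows that $s(G,N) \leqs |C|h$, and so
\[
h>|H|(1-|N|^{-1}).
\]
Since $N$ is a faithful irreducible $H$-module, a theorem of Aschbacher and Guralnick \cite[Theorem A]{AG} gives $h \leqs |N|-1$. The displayed inequality therefore implies that $|H|<|N|$, and then that $h>|H|-1$.
\end{proof}

\begin{prop}\label{p:nonabelian}
Suppose $N = T_1 \times \cdots \times T_b$, where each $T_i$ is isomorphic to the simple group $T=T_1$. Let $X$ be the almost simple group of automorphisms of $T$ induced by $G_1 = N_G(T_1)$. If $|\M(X)|<|X|$ and $G$ is not almost simple, then $s(G,N)<\frac{7}{10}|G|$.
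\end{prop}

\begin{proof}
We have $|G| \geqs b|X||T|^{b-1}$, and if $b=1$ then $X$ is a proper quotient of $G$. So $|X||T|^{b-1} \leqs |G|/2$ in all cases. We also use the inequality $|\Out(T)| \leqs |T|/10$, which is immediate from \cite[Section 5.1]{KL}.

Let $M$ be a maximal subgroup with $G = MN$ and set $D = M \cap N$. Then $M$ permutes the $T_i$ transitively, and $M = N_G(D)$ if $D \ne 1$. By maximality,
\begin{equation}\label{e:max}
\mbox{$D$ is the only proper $M$-invariant subgroup of $N$ containing $D$.}
\end{equation}
Let $Y$ be the image of $M \cap G_1$ in $X$. Then $X = YT$, and the projection of $D$ to $T_1$ is a normal subgroup of $Y$. If $Y=X$, then this projection is $1$ or $T$, so there are three cases.

\vspace{1mm}

\noindent \emph{Case 1. $Y \ne X$.} Let $K$ be a maximal subgroup of $X$ containing $Y$. Then $K$ is core-free, so $R_1 = K \cap T$ is a proper nontrivial subgroup of $T_1$. It is normalized by $M \cap G_1$ and it contains the projection of $D$. By \eqref{e:max}, we have $D = R_1 \times \cdots \times R_b$, where the $R_i \leqs T_i$ are the $M$-conjugates of $R_1$.

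There are fewer than $|X|$ possibilities for $R_1$. Since $G = MN$, the subgroup $R_1$ determines the $T_i$-class of each $R_i$. So fewer than $|X||T|^{b-1} \leqs |G|/2$ subgroups $M$ arise in this case.

\vspace{1mm}

\noindent \emph{Case 2. $Y=X$ and $D$ projects onto $T_1$.} Here $D$ is a proper subdirect product of the $T_i$, so it is a direct product of diagonal subgroups. Hence there exist $j \ne 1$ and an isomorphism $\alpha: T_1 \to T_j$ such that $D$ is contained in
\[
E = \{(x_1, \ldots, x_b) \in N \,:\, x_j = \alpha(x_1)\}.
\]
By \eqref{e:max}, $D$ is the intersection of the $M$-conjugates of $E$. Consider the graph on $\{1, \ldots, b\}$ whose edges are the $G$-images of $\{1,j\}$, and fix a spanning forest. Each edge carries an isomorphism between the corresponding factors, and $D$ is determined by the isomorphisms on the edges of the forest.

There are at most $(b-1)|\Out(T)|$ choices for $j$ and for $\alpha$ modulo inner automorphisms. Since $G=MN$, such a choice determines the isomorphism on each edge modulo inner automorphisms. So the number of subgroups $M$ in this case is at most
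\[
(b-1)|\Out(T)||T|^{b-1} \leqs |G||\Out(T)|/|T| \leqs |G|/10.
\]

\vspace{1mm}

\noindent \emph{Case 3. $Y=X$ and $D=1$.} Here $M \cap G_1 \cong G_1/N$, so $M$ defines an epimorphism $\psi: G_1/N \to X$ that lifts the natural map $G_1/N \to \Out(T)$. By the nonabelian form of Shapiro's lemma (see \cite[Theorem 2]{AS}), two complements to $N$ are $N$-conjugate if the associated maps $\psi$ are conjugate under $T$.

Let $J$ be the kernel of the natural map. Then $\psi$ restricts to an epimorphism $J \to T$, and this restriction determines $\psi$ because $C_X(T)=1$. Let $t \geqs 1$ be the number of normal subgroups of $J$ with quotient isomorphic to $T$. Then $J$ maps onto $T^t$, so $|T|^t \leqs |G:N|$. The epimorphisms $J \to T$ form $t|\Out(T)|$ classes under $T$. So the number of subgroups $M$ in this case is at most
\[
t|\Out(T)||N| \leqs t|G||\Out(T)|/|T|^t \leqs |G|/10.
\]

Adding the three bounds gives the result.
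\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Assume (ii) does not hold. By Theorem \ref{t:main}, Wall's conjecture then holds for every almost simple group whose socle is a composition factor of $G$. By passing to a quotient, we may assume that every proper quotient of $G$ satisfies the conjecture. Note that $G$ is nontrivial and is not almost simple. If $N$ is a minimal normal subgroup, then
\[
s(G,N) = |\M(G)|-|\M(G/N)|>|G|-|G:N|.
\]
If $N$ is nonabelian, then the right-hand side is at least $\frac{59}{60}|G|$, which contradicts Proposition \ref{p:nonabelian}. So $N$ is abelian and (i) follows from Proposition \ref{p:abelian}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:criterion}]
If $|H^1(S,W)| \geqs |S|$, then $W$ is nontrivial and $W{:}S$ is a counterexample to Wall's conjecture. So (i) implies (ii).

Now assume (ii). By Theorem \ref{t:general}, it suffices to show that $|H^1(H,V)|<|H|$ whenever $V$ is a faithful irreducible $\F_pH$-module, $H \ne 1$ and the nonabelian composition factors of $H$ lie in $\mathcal{X}$.

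We use the following standard observation. Let $U$ be an irreducible $\F_pK$-module, let $L$ be a normal subgroup of $K$ that acts nontrivially on $U$, and let $U_0$ be an irreducible $L$-constituent of $U$. Then $U$ embeds in the induced module ${\rm Ind}_L^K(U_0)$, which has no trivial $L$-composition factor. So the cokernel has no nonzero $K$-fixed points, and Shapiro's lemma shows that $H^1(K,U)$ embeds in $H^1(L,U_0)$.

Apply this first to a minimal normal subgroup $L$ of $H$, and then to a simple (possibly abelian) direct factor $S$ of $L$ that acts nontrivially on the chosen constituent. We obtain a nontrivial irreducible $\F_pS$-module $W$ with $|H^1(H,V)| \leqs |H^1(S,W)|$. If $S$ is abelian, then it is a $p'$-group and $H^1(S,W)=0$. Otherwise $S \in \mathcal{X}$. In both cases, $|H^1(H,V)|<|S| \leqs |H|$.
\end{proof}

\end{document}
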